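\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Id}{\mathbb{I}_D}
\newcommand{\ii}{{\bf i}}
\newcommand{\jj}{{\bf j}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{`Regression Anytime' at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately a conditional expectation with a stochastic derivative weight over one Euler step can be approximated from $n$ values of a smooth function. In the setting of Bender and Schweizer, the upper and lower bounds match up to constants for every $n$ and every step size. They improve the known complexity exponent for all derivative weights and remove all logarithmic factors. We then drop every assumption on the initial law and on the measurable coefficients. For each individual model, an explicit sequence of Gaussian integrals decides which polynomial rates above the Monte Carlo rate are attainable, and a multilevel regression algorithm attains all of them.
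\end{abstract}

\section{Introduction}

Backward schemes for optimal stopping and for non-linear parabolic equations repeatedly compute conditional expectations of a function $y$ of the next state. Often $y$ is multiplied by a random weight which produces a derivative \cite{LS,FTW,GLTV}. The `regression later' method of \cite{GY} approximates $y$ itself and integrates the approximation exactly. Bender and Schweizer \cite{BS} made this idea applicable to general Euler schemes. Their algorithm RAWBFST attaches local polynomials to the current state and stabilizes each regression by a singular value test, building on \cite{CDL,CM}.

Their main result, \cite[Theorem 2.5]{BS}, concerns one step of size $\Delta$ in dimension $D$, a weight of order $k$, and a function with $s$ bounded derivatives. For integers $1\le\rho<s-k$, it gives a mean squared error of order $\Delta^\rho\log(\Delta^{-1})^{D/2}$ at a cost of order $\Delta^{-D(\rho+k)/(2s)}\log(\Delta^{-1})^{1+D/2}$. We know of no later improvement of this theorem and of no matching lower bound.

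Our first result, Theorem \ref{thm:rate}, identifies the optimal rate. If the singular values of the diffusion matrix are at least $\kappa\ge0$, the minimax root mean squared error from $n$ values of $y$ is of the exact order
\begin{equation}\label{eq:R}
R_n(\Delta,\kappa)=\frac{h^s}{(h+\sqrt\Delta)^{k}}\left(\frac{h}{h+\kappa\sqrt\Delta}\right)^{D/2},\qquad h=n^{-1/D},
\end{equation}
uniformly in $n$, $\Delta$ and $\kappa$. The case $\kappa=0$ is the setting of \cite{BS}. For their accuracies the optimal cost is $\Delta^{-D\rho/(2(s-k))}$, with no logarithm in the cost or in the error. This exponent is strictly smaller than theirs whenever $k\ge1$.

A minimax rate does not describe a particular model. Its diffusion may degenerate in varying directions, and its initial law may be singular. Our second result, Theorem \ref{thm:model}, therefore treats each model separately and assumes nothing about it beyond measurability. It characterizes the attainable rates faster than $n^{-1/2}$ and gives one algorithm that attains them all. The main new ingredient is Lemma \ref{lem:gauss}. It shows that finitely many test functions control the local size of a derivative of a Gaussian measure, uniformly over all means and covariances.

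Several of our tools are classical. The rate $n^{-s/D-1/2}$ for a single integral and the use of random signs for lower bounds go back to Bakhvalov \cite{Ba}. The rate $n^{-(s-k)/D}$ for recovering derivatives on a bounded domain is also known, see \cite{H09}. Formula \eqref{eq:R} describes the transition between these two problems. The closest earlier results are the optimal multilevel methods of Heinrich \cite{H98,H06} and of Heinrich and Sindambiwe \cite{HS} for integral operators and parametric integrals. They concern classes of smooth or weakly singular kernels, whereas our kernel is only measurable in the current state and need not have a density. Sampling single terms of a multilevel expansion follows Rhee and Glynn \cite{RG}. Selecting dyadic cubes by a set function goes back to Birman and Solomyak \cite{BiS}, see \cite{KN,BRS} for recent work.

Section \ref{sec:alg} states the algorithm and the results and discusses their scope. Section \ref{sec:tools} collects the building blocks. Sections \ref{sec:proof1} and \ref{sec:proof2} prove the two theorems.

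\subsection*{Notation}
We write $|u|_p$ for the $p$-norm of a vector, $\|\cdot\|_2$ for the spectral norm, and $\br u=1+|u|_\infty$. For multi-indices, $|\beta|=|\beta|_1$. Throughout, $s=Q+\gamma$ with $Q\in\N_0$ and $\gamma\in(0,1]$, and
$$
\|y\|_s=\max_{|\beta|\le Q}\|\partial^\beta y\|_\infty+\max_{|\beta|=Q}\sup_{u\ne u'}\frac{|\partial^\beta y(u)-\partial^\beta y(u')|}{|u-u'|_2^\gamma}.
$$
For $\gamma=1$ this covers the class $\mathcal C_b^{Q+1}(\R^D)$ of \cite{BS}, and our lower bounds hold for that class as well. The norm of $L^2(\mu_1)$ is $\|\cdot\|_{\mu}$. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such constants.

\section{Algorithm, convergence results, and discussion}\label{sec:alg}

\subsection{Setting of the problem}

Let $X_1$ have law $\mu_1$ on $\R^D$, and let $\xi$ be an independent standard normal vector. For measurable $b:\R^D\to\R^D$ and $\sigma:\R^D\to\R^{D\times D}$ put
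$$
X_2^x=x+b(x)\Delta+\sigma(x)\sqrt\Delta\,\xi .
$$
We call $(\mu_1,b,\sigma,\Delta)$ a \emph{model}. Fix $\iota\in\N_0^D$ with $k:=|\iota|\le Q$. Let $\HH_q$ be the probabilists' Hermite polynomials and $\HH_{\iota,\Delta}(\xi)=\Delta^{-k/2}\prod_d\HH_{\iota_d}(\xi_d)$. The function to be approximated is
\begin{equation}\label{eq:T}
Ty(x)=E[\HH_{\iota,\Delta}(\xi)\,y(X_2^x)]=E[(\partial_{v_1}\cdots\partial_{v_k}y)(X_2^x)].
\end{equation}
Here the list of directions $v_1,\dots,v_k$ contains the $d$th column of $\sigma(x)$ exactly $\iota_d$ times. The second equality is Gaussian integration by parts. It holds for $\mathcal C^k$-functions whose derivatives grow at most polynomially. The first expression gives $\|Ty\|_\infty\le C\Delta^{-k/2}\|y\|_\infty$ in every model.

Our benchmark is the minimal error
$$
e_n=\inf_{\hat z}\ \sup_{\|y\|_s\le1}\big(E\|Ty-\hat z\|_\mu^2\big)^{1/2},\qquad n\in\N_0 .
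$$
The infimum runs over all measurable randomized methods that evaluate $y$ at no more than $n$ points. They may know the model, choose the points adaptively, and process the values in any way.

The following assumption is used for the first theorem only.

\begin{ass}\label{ass}
We have $0<\Delta\le1$. The law $\mu_1$ has a density bounded by $C_f$, and $E\br{X_1}^{2D+4s}\le C_f$. For some $C_{b,\sigma}>0$ and $\kappa\in[0,C_{b,\sigma}]$, the pair $(b,\sigma)$ belongs to the class $\M_\kappa$ defined by
$$
|b(x)|_2+\|\sigma(x)\|_2\le C_{b,\sigma},\qquad \sigma(x)\sigma(x)^\top\ge\kappa^2\Id,\qquad x\in\R^D.
$$
\end{ass}

For $\kappa=0$ this is weaker than \cite[Assumption 2.1]{BS}, which requires a Gaussian upper bound on the density.

\subsection{The algorithm and its convergence behavior}

The algorithm fits local polynomials on dyadic cubes and records the corrections between consecutive levels. It computes the important corrections and estimates the sum of the others by importance sampling. The singular value test is applied once, before $y$ is evaluated.

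We index the cubes by $\lambda=(\ell,\ii)\in\mathcal I=\N_0\times\Z^D$ and write
$$
t_\lambda=2^{-\ell},\qquad c_\lambda=t_\lambda\ii,\qquad \Gamma_\lambda=c_\lambda+(-t_\lambda,t_\lambda)^D .
$$
Each point lies in at most $2^D$ cubes of each level. Fix $\phi\in\mathcal C_c^\infty((-1,1)^D)$ with $\sum_\ii\phi(\cdot-\ii)=1$, and put $\phi_\lambda(u)=\phi((u-c_\lambda)/t_\lambda)$. Let $\eta_1,\dots,\eta_K$, $K=\binom{D+Q}{D}$, be a basis of the polynomials of degree at most $Q$, for instance the Legendre basis of \cite{BS}.

\begin{alg}\label{alg}
{\it Input:} a function $y$, a finite set $\Lambda\subset\mathcal I$, a number $m\in\N_0$, and weights $w_\lambda\ge0$ with $W=\sum_{\lambda\notin\Lambda}w_\lambda<\infty$.
\begin{itemize}
\item Step 1: Design. Fix $u_1,\dots,u_L\in[-1,1]^D$, $L\ge K$, and $\tau>0$ such that the matrix $(\eta_j(u_l))_{l,j}$ has smallest singular value at least $\sqrt{\tau L}$. This is possible with $L=K$.

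\item Step 2: Local regression. For each index $\lambda$ needed below, let $p_\lambda$ be the polynomial of degree at most $Q$ fitted to $y$ by least squares at the points $c_\lambda+t_\lambda u_l$.

\item Step 3: Corrections. With $P_{-1}=0$ and $P_\ell=\sum_\ii\phi_{(\ell,\ii)}\,p_{(\ell,\ii)}$, define
$$
d_\lambda=\phi_\lambda\cdot(p_\lambda-P_{\ell-1}),\qquad\lambda=(\ell,\ii).
$$

\item Step 4: Sampling. Draw independent indices $\lambda_1,\dots,\lambda_m$ from $\mathcal I\setminus\Lambda$ with probabilities $w_\lambda/W$.

\item Step 5: Return
$$
\hat z=\sum_{\lambda\in\Lambda}Td_\lambda+\frac Wm\sum_{j=1}^m\frac{Td_{\lambda_j}}{w_{\lambda_j}} .
$$
If $m=0$ or $W=0$, omit Step 4 and the second sum.
\end{itemize}
\end{alg}

Each $d_\lambda$ involves at most $1+3^D$ regressions. Hence $y$ is evaluated at most $(1+3^D)L(|\Lambda|+m)$ times. The basis, the design and $\phi$ are fixed from now on, and all constants may depend on them and on $D,s,k$.

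For the first theorem, let $n\in\N$ and $h=n^{-1/D}$, and choose
\begin{equation}\label{eq:calib}
\Lambda=\{\lambda:\ t_\lambda\ge h\br{c_\lambda}^2\},\qquad
w_\lambda=\Big(\frac{t_\lambda}{\br{c_\lambda}^2}\Big)^{D+s},\qquad
m=\begin{cases}0,&h\ge\kappa\sqrt\Delta,\\ n,&h<\kappa\sqrt\Delta.\end{cases}
\end{equation}

\begin{rem}\label{rem:closed}
If $n\le\Delta^{-D/2}$, Steps 3--5 can be replaced by a closed formula of `regression anytime' type. Put $\check z(x)=0$ if $4h\br x^2>1$. Otherwise let $t$ be the smallest number $2^{-\ell}$ with $t\ge4h\br x^2$. Let $\lambda(x)$ be an index of that level whose center is nearest to $x$, and put
$$
\check z(x)=E[\HH_{\iota,\Delta}(\xi)\,p_{\lambda(x)}(X_2^x)].
$$
This is the Gaussian expectation of a polynomial of fixed degree. Since $\br{c_{\lambda(x)}}\le2\br x$, we have $\lambda(x)\in\Lambda$.
\end{rem}

\begin{thm}\label{thm:rate}
Let Assumption \ref{ass} hold and let $R_n=R_n(\Delta,\kappa)$ be given by \eqref{eq:R}. The constants below may depend on $C_f$ and $C_{b,\sigma}$, but not on $n\in\N$, $\Delta$ or $\kappa$.
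\begin{itemize}
\item[(i)] Algorithm \ref{alg} with \eqref{eq:calib} evaluates $y$ at most $Cn$ times, and
$$
E|Ty(x)-\hat z(x)|^2\le C\|y\|_s^2\,\br x^{2D+4s}R_n^2,\qquad x\in\R^D.
$$
In particular, $E\|Ty-\hat z\|_\mu^2\le C\|y\|_s^2R_n^2$.
\item[(ii)] If $n\le\Delta^{-D/2}$, then $R_n\asymp n^{-(s-k)/D}$, and the bounds in (i) also hold for $\check z$. Constructing $\check z$ takes $O(n)$ arithmetic operations, and evaluating it at a point takes $O(1+\log n)$.
\item[(iii)] The rate is optimal: $\displaystyle c\,R_n\le\sup_{(b,\sigma)\in\M_\kappa}e_n\le C\,R_n$.
\item[(iv)] If $\kappa>0$, then $e_n\ge c_\kappa R_n$ for every single $(b,\sigma)\in\M_\kappa$, with $c_\kappa>0$ depending also on $\kappa$.
\end{itemize}
\end{thm}

We now turn to arbitrary models. Let $\psi^\beta(u)=u^\beta e^{-|u|_2^2/2}$ and $\psi^\beta_\lambda(u)=\psi^\beta((u-c_\lambda)/t_\lambda)$, and define
\begin{equation}\label{eq:a}
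a_\lambda=t_\lambda^s\sum_{|\beta|\le k}\|T\psi^\beta_\lambda\|_\mu .
\end{equation}
These numbers do not depend on $y$, and each $T\psi_\lambda^\beta(x)$ is a Gaussian integral in closed form. Their decreasing rearrangement is
$$
a_n^*=\inf\{r\ge0:\ \#\{\lambda:a_\lambda>r\}<n\}.
$$
We call $\varrho:\N\to(0,\infty)$ a \emph{fast rate} if, for some $\alpha'\ge\alpha>1/2$, the sequence $n^\alpha\varrho(n)$ is nonincreasing and $n^{\alpha'}\varrho(n)$ is nondecreasing. Examples are $n^{-\alpha}$ for $\alpha>1/2$ and, if $s-k>D/2$, the rate $R_n$.

\begin{thm}\label{thm:model}
Let $\mu_1$ be any probability measure, let $b,\sigma$ be any measurable functions, and let $\Delta>0$. For every fast rate $\varrho$,
\begin{equation}\label{eq:equiv}
M:=\sup_{n\ge1}\frac{e_{n-1}}{\varrho(n)}\ \asymp\ \sup_{n\ge1}\frac{\sqrt n\,a_n^*}{\varrho(n)},
\end{equation}
where infinite values are allowed. If $M<\infty$, run Algorithm \ref{alg} with $w_\lambda=a_\lambda$, $m=n$, and $\Lambda$ the indices of $n$ largest weights. It evaluates $y$ at most $2(1+3^D)Ln$ times, and
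$$
\big(E\|Ty-\hat z\|_\mu^2\big)^{1/2}\le CM\varrho(n)\,\|y\|_s .
$$
The constants may depend on $\alpha$ and $\alpha'$, but not on the model.
\end{thm}

The algorithm in this theorem does not depend on $\varrho$. Thus, whenever any method achieves a fast rate in a given model, this algorithm achieves it too.

\begin{rem}\label{rem:half}
The equivalence \eqref{eq:equiv} with model-independent constants fails for $\varrho(n)=n^{-\alpha}$, $0<\alpha\le1/2$. Take $k=0$, $\Delta=1$, and $\mu_1$ uniform on points $x_1,\dots,x_N$ with $b(x_j)=-x_j$ and $\sigma(x_j)=2^j\Id$. Then
$$
a_\lambda\le N^{-1/2}t_\lambda^{s+D}\sum_{j=1}^N2^{-jD}e^{-|c_\lambda|_2^2/4^{j+1}}\le CN^{-1/2}t_\lambda^{s+D}\br{c_\lambda}^{-D}.
$$
On level $\ell$, at most $C2^{-\ell s}N^{-1/2}/r$ weights exceed $r$. So $\sup_n na_n^*\le CN^{-1/2}$. But the functions $y=\pm1$ show that $e_0\ge1$.
\end{rem}

\subsection{Discussion}

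\subsubsection{Comparison to RAWBFST}

Theorem \ref{thm:rate} gives the exact order of the number of evaluations needed for a small root mean squared error $\epsilon$:
$$
\begin{cases}
\epsilon^{-D/(s-k)},&\epsilon\ge\Delta^{(s-k)/2},\\
(\epsilon\,\Delta^{k/2})^{-D/s},&\epsilon<\Delta^{(s-k)/2},\ \kappa=0,\\
(\epsilon\,\Delta^{k/2+D/4})^{-2D/(2s+D)},&\epsilon<\Delta^{(s-k)/2},\ \kappa>0\text{ fixed}.
\end{cases}
$$
All accuracies $\epsilon=\Delta^{\rho/2}$ covered by \cite[Theorem 2.5]{BS} belong to the first line. There the bound also holds for the arithmetic cost, by part (ii). The exponent in \cite{BS} is $\frac Ds(1+\frac k\rho)$, which exceeds $\frac D{s-k}$ by $\frac{Dk(s-k-\rho)}{\rho s(s-k)}$. Table \ref{tab} compares the resulting convergence rates.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$(k,Q)$&$(1,3)$&$(1,4)$&$(1,5)$&$(2,4)$&$(2,5)$\\
\hline\hline
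\cite[Table 1]{BS}, up to logarithms&$8/3$&$10/3$&$4$&$5/2$&$3$\\
\hline
optimal&$3$&$4$&$5$&$3$&$4$\\
\hline
\end{tabular}
\caption{$D$ times the convergence rate as a function of cost, for $\rho=2$ and $s=Q+1$.}\label{tab}
\end{table}

Up to logarithms in the cost, the original algorithm already reaches the optimal rate if its cubes are enlarged. Its cubes have side length proportional to $\Delta^{\gamma_{\rm cube}}$, and \cite{BS} take $\gamma_{\rm cube}=(\rho+k)/(2(Q+1))$.

\begin{prop}\label{prop:orig}
In \cite[Theorem 2.5]{BS}, choose $\gamma_{\rm cube}=\rho/(2(Q+1-k))$ and keep all other hypotheses and parameters. Then the mean squared error of RAWBFST is at most $C\Delta^\rho$ for all sufficiently small $\Delta$.
\end{prop}

\subsubsection{Scope and limitations}

Theorem \ref{thm:model} reduces the complexity of a model to a computation with Gaussian integrals. For example, let $k=0$, $\Delta=1$ and $b=0$, let $X_1$ be standard normal, and let $\sigma$ be the projection onto $D'$ coordinates. Then $a_\lambda/t_\lambda^{s+(D+D')/2}$ lies between $ce^{-C|c_\lambda|_2^2}$ and $Ce^{-c|c_\lambda|_2^2}$. So for $2s+D'>D$ the best exponent is $(s+D'/2)/D$, as in parametric integration \cite{HS}.

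Apart from Theorem \ref{thm:rate}(ii) and Proposition \ref{prop:orig}, our cost measure is the number of evaluations of $y$. We do not count the Gaussian integrals $Td_\lambda$ of known functions, nor the computation and ordering of the weights \eqref{eq:a}. The constants depend on the dimension.

\section{Multilevel interpolation and a general lower bound}\label{sec:tools}

\subsection{Error analysis of the algorithm}

The proof in \cite{BS} estimates the error in $y$ and pays a factor $\Delta^{-k/2}$ for the weight. We estimate the derivatives of the error as well.

\begin{lem}\label{lem:fit}
Let $u_1,\dots,u_L\in[-2,2]^D$ satisfy the singular value condition of Step 1. For $u_0\in\R^D$ and $t>0$, let $p$ be the least-squares fit to $y$ at the points $u_0+tu_l$. Then
$$
|\partial^\beta(y-p)(u)|\le C\|y\|_s\,(t+|u-u_0|_2)^{s-|\beta|},\qquad u\in\R^D,\ |\beta|\le Q,
$$
where $C$ depends only on $D,s,\tau$ and the basis.
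\end{lem}
\begin{proof}
Let $q$ be the Taylor polynomial of $y$ of degree $Q$ at $u_0$. Then $|\partial^\beta(y-q)(u)|\le C\|y\|_s|u-u_0|_2^{s-|\beta|}$. Least squares reproduces polynomials, so $p-q$ is the fit to $y-q$. The data vector of $y-q$ has Euclidean norm at most $C\|y\|_s\sqrt L\,t^s$. Hence the coefficients of $p-q$ in the basis $\eta_j((\cdot-u_0)/t)$ are bounded by $C\|y\|_s\tau^{-1/2}t^s$. This gives
$$
|\partial^\beta(p-q)(u)|\le C\|y\|_s\,t^{s-|\beta|}(1+|u-u_0|_2/t)^{Q-|\beta|}.
$$
Since $Q<s$, the claim follows.
\end{proof}

\begin{lem}\label{lem:detail}
For $|\beta|\le Q$ we have $|\partial^\beta d_\lambda|\le C\|y\|_s\,t_\lambda^{s-|\beta|}{\bf 1}_{\Gamma_\lambda}$. Moreover, $Ty(x)=\sum_\lambda Td_\lambda(x)$ for every $x$, with absolute convergence.
\end{lem}
\begin{proof}
On a level $\ell\ge1$,
$$
d_\lambda=\phi_\lambda\sum_{\lambda'}\phi_{\lambda'}\big((p_\lambda-y)-(p_{\lambda'}-y)\big),
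$$
where $\lambda'$ runs over level $\ell-1$. On level $0$, $d_\lambda=\phi_\lambda(y+(p_\lambda-y))$. In both cases Lemma \ref{lem:fit} and the Leibniz rule give the bound. In particular, $\sum_\lambda|d_\lambda|$ is bounded.

The corrections of the levels $0,\dots,\ell$ add up to $P_\ell$, and $\|y-P_\ell\|_\infty\le C\|y\|_s2^{-\ell s}$ by Lemma \ref{lem:fit}. So $y=\sum_\lambda d_\lambda$, and dominated convergence applies to the first expression in \eqref{eq:T}.
\end{proof}

Suppose that $m\ge1$, and that $Td_\lambda(x)=0$ whenever $\lambda\notin\Lambda$ and $w_\lambda=0$. By Lemma \ref{lem:detail}, $\hat z(x)$ is then unbiased. Its random part is an average of $m$ independent terms, so
\begin{equation}\label{eq:var}
E|Ty(x)-\hat z(x)|^2\le\frac Wm\sum_{\lambda\notin\Lambda,\ w_\lambda>0}\frac{|Td_\lambda(x)|^2}{w_\lambda}.
\end{equation}

\subsection{Random signs}

We call $g\in\mathcal C_c^\infty(\R^D)$ an \emph{atom of scale} $t\in(0,1]$ if $\|\partial^\beta g\|_\infty\le t^{s-|\beta|}$ for all $|\beta|\le Q+1$. The next lemma is the argument of \cite{Ba} in our setting.

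\begin{lem}\label{lem:signs}
Let $g_1,\dots,g_N$ be atoms of arbitrary scales with pairwise disjoint supports. In every model,
$$
e_n^2\ge c\Big(\sum_{j=1}^N\|Tg_j\|_\mu^2-n\max_{j}\|Tg_j\|_\mu^2\Big).
$$
\end{lem}
\begin{proof}
For an atom $g$ of scale $t$ and $|\beta|=Q$,
$$
|\partial^\beta g(u)-\partial^\beta g(u')|\le\min\{2t^\gamma,\sqrt D\,t^{\gamma-1}|u-u'|_2\}\le C|u-u'|_2^\gamma .
$$
Any two points meet at most two of the supports. Hence there is $c_0>0$ such that $y=c_0\sum_j\varepsilon_jg_j$ satisfies $\|y\|_s\le1$ for all signs $\varepsilon_j$.

Take the signs independent and symmetric, and fix the internal randomness of a method. Each evaluation reveals at most one sign. Conditionally on the observations, the unrevealed signs are still independent and symmetric. The conditional mean squared error is thus at least the conditional variance of $Ty$. This variance is $c_0^2$ times the sum of $\|Tg_j\|_\mu^2$ over the unrevealed indices, and at most $n$ indices are revealed. Averaging finishes the proof.
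\end{proof}

\section{Proof of Theorem \ref{thm:rate} and Proposition \ref{prop:orig}}\label{sec:proof1}

\begin{proof}[Proof of Theorem \ref{thm:rate}(i) and (ii)]
We may assume $\|y\|_s\le1$. An index $(\ell,\ii)\in\Lambda$ with $t=2^{-\ell}$ satisfies $t\ge h$ and $|\ii|_\infty\le(th)^{-1/2}$. Summing over dyadic $t\in[h,1]$ gives
$$
|\Lambda|\le\sum_{t}3^D(th)^{-D/2}\le Ch^{-D}=Cn .
$$
This bounds the number of evaluations. The same count with $2^{-j-1}h$ in place of $h$ yields
\begin{equation}\label{eq:W}
W\le C\sum_{j\ge0}(2^{-j-1}h)^{-D}(2^{-j}h)^{D+s}\le Ch^s .
\end{equation}

Define the measure $\nu_x(B)=E[(1+|\HH_{\iota,1}(\xi)|){\bf 1}_B(X_2^x)]$. The two expressions in \eqref{eq:T} and Lemma \ref{lem:detail} give
\begin{equation}\label{eq:Td}
|Td_\lambda(x)|\le C\,t_\lambda^s\min\{t_\lambda^{-k},\Delta^{-k/2}\}\,\nu_x(\Gamma_\lambda).
\end{equation}
If $u\in\Gamma_\lambda$ and $\lambda\notin\Lambda$, then $\br{c_\lambda}\le2\br u$ and $t_\lambda<4h\br u^2$. Also $\br{X_2^x}\le C\br x\br\xi$. Summing a geometric series under the integral, we obtain for fixed $q>0$ and $q'\ge0$
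\begin{equation}\label{eq:sum}
\sum_{\lambda\notin\Lambda}t_\lambda^q\br{c_\lambda}^{q'}\nu_x(\Gamma_\lambda)\le Ch^q\int\br u^{q'+2q}\,\nu_x(du)\le Ch^q\br x^{q'+2q}.
\end{equation}

Suppose first that $h\ge\kappa\sqrt\Delta$. The error is $\sum_{\lambda\notin\Lambda}Td_\lambda(x)$. By \eqref{eq:Td} and \eqref{eq:sum}, used with $q=s-k$ and with $q=s$, its modulus is at most
$$
C\br x^{2s}h^s\min\{h^{-k},\Delta^{-k/2}\}\le C\br x^{2s}R_n .
$$

Now suppose that $h<\kappa\sqrt\Delta$. The product of $1+|\HH_{\iota,1}|$ and the standard normal density is bounded. The set of values of $\xi$ for which $X_2^x\in\Gamma_\lambda$ has volume at most $(2t_\lambda/(\kappa\sqrt\Delta))^D$. Hence $\nu_x(\Gamma_\lambda)\le C(t_\lambda/(\kappa\sqrt\Delta))^D$, and \eqref{eq:Td} gives
$$
\frac{|Td_\lambda(x)|^2}{w_\lambda}\le C\Delta^{-k}(\kappa\sqrt\Delta)^{-D}\,t_\lambda^s\br{c_\lambda}^{2D+2s}\nu_x(\Gamma_\lambda).
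$$
By \eqref{eq:var}, \eqref{eq:W} and \eqref{eq:sum},
$$
E|Ty(x)-\hat z(x)|^2\le C\Delta^{-k}(\kappa\sqrt\Delta)^{-D}h^{2s+D}\br x^{2D+4s}\le C\br x^{2D+4s}R_n^2 .
$$
Integrating with respect to $\mu_1$ completes the proof of (i).

In (ii) we have $h\ge\sqrt\Delta$, so $R_n\asymp h^{s-k}$. If $4h\br x^2>1$, the error is $|Ty(x)|\le C\le C(h\br x^2)^{s-k}$. Otherwise $t<8h\br x^2$, and Lemma \ref{lem:fit} gives
$$
|Ty(x)-\check z(x)|\le CE\big[(t+|X_2^x-c_{\lambda(x)}|_2)^{s-k}\big]\le C(t+\sqrt\Delta)^{s-k}\le C(h\br x^2)^{s-k}.
$$
The construction applies one fixed pseudoinverse to $|\Lambda|\le Cn$ data vectors of length $L$. An evaluation requires locating $\lambda(x)$ and a bounded number of further operations.
\end{proof}

The lower bounds rest on the following lemma. Averaging over translations allows us to treat coefficients that are only measurable.

\begin{lem}\label{lem:lower}
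Let $\mu_1$ have a density bounded by $C_f$, and let $\Delta\le1$, $\theta>0$ and $\chi\in(0,1]$. Suppose that $|b|_2+\|\sigma\|_2\le\theta$ and $\sigma\sigma^\top\ge\chi^2\theta^2\Id$. With $\delta=\theta\sqrt\Delta$ and $h=n^{-1/D}$,
$$
e_n\ge c\,\frac{\theta^kh^s}{(h+\delta)^k}\Big(\frac h{h+\delta}\Big)^{D/2},
$$
where $c$ depends only on $D,s,k,\chi$ and $C_f$.
\end{lem}
\begin{proof}
Fix a nonzero atom $g\ge0$ of scale $1$, supported in $\{|u|_2<1/2\}$. Its Fourier transform satisfies $|\hat g(\omega)|\ge\cos(1/2)\int g$ for $|\omega|_2\le1$. For $t\in(0,1]$ and $z\in\R^D$, the function $g_z(u)=t^sg(u/t-z)$ is an atom of scale $t$. Put
$$
\zeta=\frac t{t+\delta},\qquad V=\frac{\theta^kt^s}{(t+\delta)^k}.
$$

We first bound the total response to these atoms from below. For fixed $x$, \eqref{eq:T} and Plancherel's theorem in the variable $z$ give
$$
\int|Tg_z(x)|^2dz=\frac{t^{2(s-k)}}{(2\pi)^D}\int|\hat g(\omega)|^2\prod_{j=1}^k(v_j^\top\omega)^2\;e^{-\Delta|\sigma(x)^\top\omega|_2^2/t^2}\,d\omega .
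$$
For $|\omega|_2\le\zeta$ the exponential is at least $e^{-1}$. By homogeneity and compactness of the unit sphere,
$$
\int_{|\omega|_2\le\zeta}\prod_j(v_j^\top\omega)^2\,d\omega\ge c\,\zeta^{2k+D}\prod_j|v_j|_2^2\ge c\,\zeta^{2k+D}(\chi\theta)^{2k}.
$$
Thus $\int\|Tg_z\|_\mu^2\,dz\ge cV^2\zeta^D$. Consequently, for some $z_0\in[0,1)^D$,
\begin{equation}\label{eq:total}
\sum_{\ii\in\Z^D}\|Tg_{z_0+\ii}\|_\mu^2\ge cV^2\zeta^D .
\end{equation}

Next we bound the response to a single atom from above. Let $r=|x-tz|_2/(t+\delta)$. On the event $B=\{X_2^x\in\supp g_z\}$ we have $r\le1+|\xi|_2$, because $\theta\Delta\le\delta$. So ${\bf 1}_B\le e^{-r}e^{1+|\xi|_2}{\bf 1}_B$. If $t\ge\delta$, the second expression in \eqref{eq:T} gives
$$
|Tg_z(x)|\le C\theta^kt^{s-k}e^{-r}.
$$
If $t<\delta$, we use the first expression. The values of $\xi$ in $B$ form a set of volume at most $(t/(\chi\delta))^D$, so
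$$
|Tg_z(x)|\le C\Delta^{-k/2}t^s(t/\delta)^De^{-r}.
$$
In both cases $|Tg_z(x)|\le CV\zeta^De^{-r}$. Since the density of $\mu_1$ is bounded,
\begin{equation}\label{eq:single}
\|Tg_z\|_\mu^2\le CV^2\zeta^{2D}(t+\delta)^D=CV^2\zeta^Dt^D .
\end{equation}

The atoms in \eqref{eq:total} have disjoint supports. Applying Lemma \ref{lem:signs} to increasing finite subfamilies, we get $e_n^2\ge cV^2\zeta^D(1-Cnt^D)$. It remains to choose $t$ as a sufficiently small constant multiple of $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}(iii) and (iv)]
Replacing $n$ by a fixed multiple changes $R_n$ by a bounded factor. So (i) gives the upper bound in (iii) for all $n$ above some constant. For the remaining $n$ the zero estimator suffices, since $\|Ty\|_\infty\le C\|y\|_s$ and $R_n\ge c$.

For the lower bound take $b=0$ and $\sigma=\theta\Id$ with
$$
\theta=\min\big\{C_{b,\sigma},\ \max\{\kappa,h/\sqrt\Delta\}\big\},
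$$
and apply Lemma \ref{lem:lower} with $\chi=1$. If $h\ge C_{b,\sigma}\sqrt\Delta$, its bound is of order $h^{s-k}\asymp R_n$. Otherwise $\delta=\max\{\kappa\sqrt\Delta,h\}$. Then $\theta/(h+\delta)\ge1/(2\sqrt\Delta)$ and $h+\delta\le2(h+\kappa\sqrt\Delta)$, so the bound is again at least $cR_n$.

Part (iv) is Lemma \ref{lem:lower} with $\theta=C_{b,\sigma}$ and $\chi=\kappa/C_{b,\sigma}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orig}]
Here $s=Q+1$ and $\gamma_{\rm cube}<1/2$. RAWBFST covers a set $\Gamma$ by cubes of side length $h\asymp\Delta^{\gamma_{\rm cube}}$. On each cube it fits a polynomial $p$ at the endpoints of Euler steps started in that cube. The components of $\xi$ are truncated at a level $r_2=O(\log(\Delta^{-1})^{1/2})$ with $e^{-r_2^2/2}\le C\Delta^{3(k+\rho)/2}$. If the singular value test of Step 1 is passed, the output on the cube is $Tp$, computed with truncated $\xi$. Otherwise, and outside $\Gamma$, the output is zero.

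We use two facts from \cite{BS}. First, $\mu_1(\Gamma^c)\le C\Delta^\rho$ (proof of Lemma 5.2). Second, for small $\Delta$ the test fails on a given cube with probability at most $C\Delta^\rho$ (Lemmas 4.7, 5.3, 5.5 and the proof of Theorem 4.3). These proofs apply to every $\gamma_{\rm cube}\in(0,1/2)$. Since $Ty$ is bounded, the zero outputs contribute at most $C\Delta^\rho$ to the mean squared error.

Suppose that the test is passed on a cube with center $u_0$. As $\sqrt\Delta\,r_2=o(h)$, Lemma \ref{lem:fit} applies with $t=h/2$. For $x$ in the cube it gives $|T(y-p)(x)|\le Ch^{s-k}\le C\Delta^{\rho/2}$. It also gives $|p(u)|\le C\br{u-u_0}^s$. By the Cauchy--Schwarz inequality, truncating $\xi$ therefore changes $Tp(x)$ by at most
$$
C\Delta^{-k/2}P(|\xi|_\infty>r_2)^{1/2}\le C\Delta^{-k/2+3(k+\rho)/4}\le C\Delta^{\rho/2}.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{thm:model}}\label{sec:proof2}

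Throughout this section the model is arbitrary, and no constant depends on it. We first show that the functions $\psi^\beta$ control all functions supported in a fixed cube.

\begin{lem}\label{lem:gauss}
Let $Y$ be any Gaussian vector in $\R^D$, possibly degenerate, and let $v_1,\dots,v_k\in\R^D$. Put $F(g)=E[(\partial_{v_1}\cdots\partial_{v_k}g)(Y)]$. For every $g\in\mathcal C^k$ supported in $[-3,3]^D$,
$$
|F(g)|\le C\,\max_{|\beta|\le k}\|\partial^\beta g\|_\infty\ \sum_{|\beta|\le k}|F(\psi^\beta)|,
$$
where $C$ depends only on $D$ and $k$.
\end{lem}
\begin{proof}
Write $\psi(u)=e^{-|u|_2^2/2}$ and $Y=EY+S\xi$. Under the probability measure with density proportional to $\psi(Y)$, the vector $\xi$ is Gaussian with covariance $(\Id+S^\top S)^{-1}$. Hence
$$
E[\psi(Y)G(Y)]=E[\psi(Y)]\,E[G(\tilde Y)],
$$
where $\tilde Y$ is Gaussian with some mean $\bar Y$ and with covariance
$$
\tilde\Sigma=S(\Id+S^\top S)^{-1}S^\top\le\Id .
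$$

Let $G\in\mathcal C^k$ have derivatives of polynomial growth. By the product rule, $\partial_{v_1}\cdots\partial_{v_k}(\psi G)=\psi\sum_{|\beta|\le k}q_\beta\,\partial^\beta G$, with polynomials $q_\beta$ of degree at most $k-|\beta|$. The Gaussian integration by parts formula
$$
E[\tilde Y_d\,f(\tilde Y)]=\bar Y_d\,E[f(\tilde Y)]+\sum_j\tilde\Sigma_{dj}\,E[\partial_jf(\tilde Y)]
$$
lowers the degree of a polynomial factor by one and adds at most one derivative. Applying it repeatedly, we find numbers $\omega_\beta$, independent of $G$, with
\begin{equation}\label{eq:repr}
F(\psi G)=\sum_{|\beta|\le k}\omega_\beta\,E[\partial^\beta G(\tilde Y)].
\end{equation}

To identify these numbers, consider the Wick polynomials
$$
G_\beta(u)=\frac1{\beta!}\,E\big[(u-\bar Y+\mathrm i\,\tilde\Sigma^{1/2}\xi)^\beta\big],\qquad|\beta|\le k .
$$
They are real and have degree $|\beta|$. Since $\tilde\Sigma\le\Id$, their coefficients are bounded by $C\br{\bar Y}^k$. The derivative $\partial^{\beta'}G_\beta$ equals $G_{\beta-\beta'}$ if $\beta'\le\beta$ componentwise, and vanishes otherwise. If $\xi'$ is an independent copy of $\xi$, the law of $\xi'+\mathrm i\xi$ is invariant under multiplication by complex numbers of modulus one. Hence $E[G_\beta(\tilde Y)]=0$ for $\beta\ne0$, while $G_0=1$. Now \eqref{eq:repr} yields
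\begin{equation}\label{eq:omega}
|\omega_\beta|=|F(\psi G_\beta)|\le C\br{\bar Y}^k\sum_{|\beta'|\le k}|F(\psi^{\beta'})| .
\end{equation}

Finally take $G=g/\psi$. Its derivatives up to order $k$ vanish outside $[-3,3]^D$ and are bounded by $C\max_{|\beta|\le k}\|\partial^\beta g\|_\infty$. If $\tilde Y\in[-3,3]^D$, then $\br{\bar Y}\le4\br{\tilde Y-\bar Y}$. Therefore
$$
\br{\bar Y}^k\,P(\tilde Y\in[-3,3]^D)\le4^kE\br{\tilde Y-\bar Y}^k\le C .
$$
Inserting this and \eqref{eq:omega} into \eqref{eq:repr} proves the lemma.
\end{proof}

For the lower bound we need compactly supported functions. Define
$$
\tilde a_\lambda=\sup\{\|Tg\|_\mu:\ g\text{ is an atom of scale }t_\lambda,\ \supp g\subset\Gamma_\lambda\}.
$$

\begin{lem}\label{lem:compare}
There are constants $C,C_1,C_2$ such that, for all $\lambda=(\ell,\ii)$,
\begin{itemize}
\item[(a)] $\|Td_\lambda\|_\mu\le C\|y\|_s\,a_\lambda$;
\item[(b)] $a_\lambda\le C_1\sup_{\jj\in\Z^D}e^{-|\jj|_1}\,\tilde a_{(\ell,\ii+\jj)}$;
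\item[(c)] $\tilde a_{\lambda'}\le C_2(t_{\lambda'}/t_\lambda)^{s-k}a_\lambda$ whenever $t_{\lambda'}\le t_\lambda$ and $\Gamma_{\lambda'}\cap\Gamma_\lambda\ne\emptyset$.
\end{itemize}
\end{lem}
\begin{proof}
Let $g$ be smooth and supported in $c_\lambda+[-3t_\lambda,3t_\lambda]^D$. For each $x$, apply Lemma \ref{lem:gauss} to $g(c_\lambda+t_\lambda\,\cdot)$, with $Y=(X_2^x-c_\lambda)/t_\lambda$ and the directions $v_j/t_\lambda$. Taking $L^2(\mu_1)$-norms gives
$$
\|Tg\|_\mu\le Ca_\lambda\max_{|\beta|\le k}t_\lambda^{|\beta|-s}\|\partial^\beta g\|_\infty .
$$
This implies (a) by Lemma \ref{lem:detail}. It also implies (c), because an atom of scale $t_{\lambda'}$ makes the maximum at most $(t_{\lambda'}/t_\lambda)^{s-k}$.

For (b), write $t_\lambda^s\psi_\lambda^\beta=\sum_\jj t_\lambda^s\psi_\lambda^\beta\,\phi_{(\ell,\ii+\jj)}$. The series converges uniformly. By the Gaussian decay of $\psi^\beta$ and its derivatives, the $\jj$th term is $Ce^{-2|\jj|_1}$ times an atom of scale $t_\lambda$ supported in $\Gamma_{(\ell,\ii+\jj)}$. Hence $a_\lambda\le C\sum_\jj e^{-2|\jj|_1}\tilde a_{(\ell,\ii+\jj)}$, which gives (b).
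\end{proof}

The next lemma has the form of Carl's inequality \cite{Ca}. Lemma \ref{lem:signs} only sees disjoint cubes, while $a_n^*$ counts the cubes of all levels. Part (c) above lets us pass from one count to the other without losing a logarithm.

\begin{lem}\label{lem:carl}
For every $\alpha>0$ there is $C_\alpha$ such that
$$
n^{\alpha+1/2}a_n^*\le C_\alpha\max_{1\le j\le n}j^\alpha e_{j-1},\qquad n\in\N .
$$
\end{lem}
\begin{proof}
Fix $n$, let $M_0$ be any number larger than the maximum, and put $p=1/(\alpha+1/2)$. For $r>0$, let $N(r)$ and $\tilde N(r)$ count the indices with $a_\lambda>r$ and $\tilde a_\lambda>r$, respectively. Let $\Pi(r)$ be the supremum of the sizes of families of pairwise disjoint cubes with $\tilde a_\lambda>r$. A priori these numbers may be infinite.

\emph{Step 1: Disjoint cubes.} Take $j$ such disjoint cubes, $1\le j\le n$. Each supports an atom $g$ with $\|Tg\|_\mu=r$. By Lemma \ref{lem:signs},
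$$
c\,r\sqrt j\le e_{\lfloor j/2\rfloor}\le M_0(j/2)^{-\alpha}.
$$
Thus $\min\{\Pi(r),n\}\le C_3(M_0/r)^p$ for a constant $C_3$. For $r\ge r_0:=M_0(2C_3/n)^{1/p}$ the right-hand side is less than $n$. Hence
\begin{equation}\label{eq:pack}
\Pi(r)\le C_3(M_0/r)^p,\qquad r\ge r_0 .
\end{equation}

\emph{Step 2: All cubes.} Let $J\in\N$ be chosen below. Call an index $\lambda$ with $\tilde a_\lambda>r$ \emph{terminal} if $\Gamma_\lambda$ meets no cube $\Gamma_{\lambda'}$ with $\tilde a_{\lambda'}>r$ and $t_{\lambda'}\le2^{-J}t_\lambda$. Two intersecting terminal cubes differ by fewer than $J$ levels. So each terminal cube meets at most $C_J$ terminal cubes, itself included, where $C_J$ depends only on $J$ and $D$. Greedy selection of disjoint cubes shows that there are at most $C_J\Pi(r)$ terminal indices.

A non-terminal index with $\tilde a_\lambda>r$ satisfies $a_\lambda>2^{J(s-k)}r/C_2$ by Lemma \ref{lem:compare}(c). Therefore
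$$
\tilde N(r)\le C_J\Pi(r)+N(2^{J(s-k)}r/C_2).
$$
On the other hand, Lemma \ref{lem:compare}(b) gives
$$
N(r)\le\sum_{\jj\in\Z^D}\tilde N(e^{|\jj|_1}r/C_1).
$$
Put $\Theta=2^{J(s-k)}/(C_1C_2)$ and $S_p=\sum_\jj e^{-p|\jj|_1}$. Combining the last two displays with \eqref{eq:pack}, we get
\begin{equation}\label{eq:rec}
N(r)\le C_4(M_0/r)^p+\sum_{\jj}N(\Theta e^{|\jj|_1}r),\qquad r\ge C_1r_0,
\end{equation}
where $C_4=C_JC_3C_1^pS_p$.

\emph{Step 3: Induction.} Since $s>k$, we can fix $J$ such that $\Theta\ge2$ and $S_p\Theta^{-p}\le1/2$. We claim that
$$
N(r)\le2C_4(M_0/r)^p,\qquad r\ge C_1r_0 .
$$
The weights are bounded by $C\Delta^{-k/2}$, so the claim holds for all large $r$. If $r\ge C_1r_0$ and the claim holds on $[2r,\infty)$, then \eqref{eq:rec} proves it at $r$. Downward induction over dyadic intervals establishes the claim.

For $r=CM_0n^{-1/p}$ with $C$ large enough, we obtain $N(r)<n$. Hence $a_n^*\le CM_0n^{-\alpha-1/2}$.
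\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Let $A$ denote the right-hand side of \eqref{eq:equiv}. Lemma \ref{lem:carl} with exponent $\alpha'$ gives
$$
n^{\alpha'+1/2}a_n^*\le CM\max_{j\le n}j^{\alpha'}\varrho(j)=CMn^{\alpha'}\varrho(n).
$$
So $A\le CM$.

Conversely, let $A<\infty$. Since $\alpha>1/2$, the weights are summable, and
$$
W=\sum_{j>n}a_j^*\le A\,n^\alpha\varrho(n)\sum_{j>n}j^{-\alpha-1/2}\le CA\sqrt n\,\varrho(n).
$$
By Lemma \ref{lem:compare}(a), $a_\lambda=0$ implies $Td_\lambda=0$ $\mu_1$-almost everywhere. We may therefore integrate \eqref{eq:var}. Using Lemma \ref{lem:compare}(a) again,
$$
E\|Ty-\hat z\|_\mu^2\le C\|y\|_s^2\,\frac{W^2}n\le C\|y\|_s^2A^2\varrho(n)^2 .
$$
As $A\le CM$, this is the asserted error bound.

It also gives $e_{C_0n}\le CA\varrho(n)$ with $C_0=2(1+3^D)L$. The zero estimator gives $e_0\le C\sum_\lambda a_\lambda\le CA\varrho(1)$. Since $e_n$ is nonincreasing and $\varrho(n)\le(j/n)^{\alpha'}\varrho(j)$ for $j\ge n$, we conclude that $M\le CA$.
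\end{proof}

\section{Outlook}

Three questions remain open here. First, Theorem \ref{thm:rate} covers every smoothness $s>k$, but Theorem \ref{thm:model} only covers rates above $n^{-1/2}$. By Remark \ref{rem:half}, a characterization of slower rates that is uniform over all models needs more than the rearranged weights $a_n^*$. Second, for $n\gg\Delta^{-D/2}$ we have not determined the arithmetic cost of evaluating the estimator. Third, as in \cite{BS}, the theorems concern one time step. For $m\ge1$ our estimator is unbiased, which may help to control the propagation of errors in dynamic programming equations.

\begin{thebibliography}{99}
\bibitem{Ba} N.~S. Bakhvalov. On the approximate calculation of multiple integrals (1959). English translation: \emph{J. Complexity} 31 (2015), 502--516.
\bibitem{BRS} E. Bandoni, C. Robert, J. Stoehr. Rate-optimal randomised kernel quadrature. arXiv:2605.18134.
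\bibitem{BS} C. Bender, N. Schweizer. `Regression anytime' with brute-force SVD truncation. \emph{Ann. Appl. Probab.} 31 (2021), 1140--1179. Numbering follows arXiv:1908.08264.
\bibitem{BiS} M.~Sh. Birman, M.~Z. Solomyak. Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. \emph{Math. USSR-Sb.} 2 (1967), 295--317.
\bibitem{Ca} B. Carl. Entropy numbers, $s$-numbers, and eigenvalue problems. \emph{J. Funct. Anal.} 41 (1981), 290--306.
\bibitem{CDL} A. Cohen, M.~A. Davenport, D. Leviatan. On the stability and accuracy of least squares approximations. \emph{Found. Comput. Math.} 13 (2013), 819--834.
\bibitem{CM} A. Cohen, G. Migliorati. Optimal weighted least-squares methods. \emph{SMAI J. Comput. Math.} 3 (2017), 181--203.
\bibitem{FTW} A. Fahim, N. Touzi, X. Warin. A probabilistic numerical method for fully nonlinear parabolic PDEs. \emph{Ann. Appl. Probab.} 21 (2011), 1322--1364.
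\bibitem{GY} P. Glasserman, B. Yu. Simulation for American options: regression now or regression later? In \emph{Monte Carlo and Quasi-Monte Carlo Methods 2002}, Springer, 2004, 213--226.
\bibitem{GLTV} E. Gobet, J.~G. L\'opez-Salas, P. Turkedjiev, C. V\'azquez. Stratified regression Monte-Carlo scheme for semilinear PDEs and BSDEs with large scale parallelization on GPUs. \emph{SIAM J. Sci. Comput.} 38 (2016), C652--C677.
\bibitem{H98} S. Heinrich. Monte Carlo complexity of global solution of integral equations. \emph{J. Complexity} 14 (1998), 151--175.
\bibitem{H06} S. Heinrich. Monte Carlo approximation of weakly singular integral operators. \emph{J. Complexity} 22 (2006), 192--219.
\bibitem{H09} S. Heinrich. Randomized approximation of Sobolev embeddings, II. \emph{J. Complexity} 25 (2009), 455--472.
\bibitem{HS} S. Heinrich, E. Sindambiwe. Monte Carlo complexity of parametric integration. \emph{J. Complexity} 15 (1999), 317--341.
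\bibitem{KN} M. Kesseb\"ohmer, A. Niemann. Exact asymptotic order for generalised adaptive approximations. arXiv:2312.16644.
\bibitem{LS} F.~A. Longstaff, E.~S. Schwartz. Valuing American options by simulation: a simple least-squares approach. \emph{Rev. Financ. Stud.} 14 (2001), 113--147.
\bibitem{RG} C.-H. Rhee, P.~W. Glynn. Unbiased estimation with square root convergence for SDE models. \emph{Oper. Res.} 63 (2015), 1026--1043.
\end{thebibliography}

\end{document}
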